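\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\A{{\cal A}}
\def\J{{\cal J}}
\def\L{{\cal L}}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\CC{{\cal C}}
\def\cp{{\mathrm c}}
\def\jp{{\mathrm j}}
\def\db{\bar{\partial}}
\def\rd{\overleftarrow{\partial}}
\def\rdb{\overleftarrow{\bar{\partial}}}
\def\Re{{\mathrm{Re}\,}}
\def\Im{{\mathrm{Im}\,}}
\def\tilde{\widetilde}

\begin{document}

\title{Density of iterated Moutard transforms among the solutions of the Davey--Stewartson II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Main results}

The focusing Davey--Stewartson II (DSII) equation \cite{DS}
\begin{equation}
\label{ds2}
U_t=i(U_{zz}+U_{\bar z\bar z}+(V+\bar V)U),\qquad V_{\bar z}=2(|U|^2)_z,\qquad z=x+iy,
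\end{equation}
admits a Moutard transformation. It was found by Taimanov \cite{T21}, who used it to derive explicit regular and singular solutions from $U=V=0$. We prove that this construction, when iterated, yields \emph{every} smooth solution over a convex domain up to an arbitrarily small error.

Write a quaternion as $X=X^\cp+X^\jp$ with $X^\cp\in\C$ and $X^\jp\in\C j$. For $\H$-valued functions put
$$
\partial f=\tfrac12(f_x-if_y),\ \ \db f=\tfrac12(f_x+if_y),\ \
f\rd=\tfrac12(f_x-f_yi),\ \ f\rdb=\tfrac12(f_x+f_yi).
$$
The subscripts $z,\bar z$ stand for $\partial,\db$. With $Q=\bar Uj$, the linear problems for (\ref{ds2}) are
\begin{equation}
\label{lax}
\db\psi=Q\psi,\qquad \psi_t=A\psi,\qquad A=-i(\partial^2-Q\partial+Q_{\bar z}+V).
\end{equation}
Let $\top$ be the anti-automorphism of $\H$ with $i^\top=i$, $j^\top=-j$. We call $\varphi$ a dual spinor if $\varphi^\top$ satisfies (\ref{lax}) with $U$ replaced by $\bar U$ and $\partial_t$ by $-\partial_t$. In particular, $\varphi\rdb=-\varphi Q$. A solution $\psi$ of (\ref{lax}) and a dual spinor $\varphi$ define a family of surfaces $\sigma$ in $\R^4=\H$:
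\begin{equation}
\label{surface}
\sigma_x=-\varphi i\psi,\qquad \sigma_y=\varphi\psi,\qquad \sigma_t=(\varphi\rd)\psi-\varphi\,\partial\psi .
\end{equation}
The Moutard transformation corresponds to the inversion $\sigma\to\sigma^{-1}$ \cite{MT,T21} and is given by
\begin{equation}
\label{moutard}
\tilde Q=Q+(\psi\sigma^{-1}\varphi i)^\jp,\qquad \tilde V=V-2\partial(\psi\sigma^{-1}\varphi i)^\cp .
\end{equation}
In the matrix notation of \cite{T21}, $\psi=\Psi$, $\varphi=\Gamma\Phi^\top$ and $j=\Gamma$.

\begin{theorem}
Let $\Omega\subset\C$ be a convex domain, $I$ an open interval, and $(U,V)$ any smooth solution of (\ref{ds2}) in $\Omega\times I$. Given a compact set $\K\subset\Omega\times I$ and an integer $p\geq2$, there are solutions $(U_n,V_n)$ of (\ref{ds2}) which converge to $(U,V)$ uniformly on $\K$ with all derivatives and have the following properties:

(a) each is obtained from $U=V=0$ by finitely many Moutard transformations, starting from polynomial spinors, and is rational in $x,y,t$;

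(b) each is smooth on the whole of $\C\times\R$;

(c) $U_n=O(|z|^{-p})$ and $V_n=O(|z|^{-2})$ as $z\to\infty$, with all derivatives and locally uniformly in $t$, and $\int|U_n|^2dx\,dy\in\pi{\mathbb Z}$.
\end{theorem}

No smallness, analyticity or boundary condition is assumed. Thus whatever a smooth solution does in a bounded convex region during a finite time is done, as accurately as we wish, by a global rational solution of finite mass. Singular solutions are dense as well, and their singular point can be prescribed.

\begin{theorem}
Under the assumptions of Theorem 1, let $z_0\in\C$, and let $t_0$ be later than all times occurring in $\K$. Then the approximating solutions can be chosen so that (a) holds, (c) holds (the mass being taken at $t\neq t_0$), they are smooth outside the single point $(z_0,t_0)$, and
$$
|U_n(z_0,t)|\sim\frac{c_n}{|t-t_0|}\quad\mbox{as }t\to t_0,\qquad c_n>0.
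$$
\end{theorem}

The earlier applications of (\ref{moutard}) concern particular families. These depend on one holomorphic function in \cite{T21} and on two in \cite{T24}. They include singular solutions with any polynomial decay \cite{T22} and with two singular points \cite{H}. Theorem 1 identifies the closure of the set of all iterated transforms.

It is also a Runge type theorem for a nonlinear dispersive equation. For the linear Schr\"odinger equation such theorems are due to Enciso and Peralta-Salas \cite{EP}, who apply them to the Gross--Pitaevskii equation in a nearly linear regime. Nonlinear precedents for an elliptic system are the approximation of anti-self-dual connections by instantons \cite{Don} and by the Ward ans\"atze \cite{IMN}. We know of no earlier result of this kind for (\ref{ds2}).

The proof goes as follows. After a cut-off, the given solution satisfies (\ref{ds2}) with an external force, so its scattering data evolve nonlinearly. We show in \S\ref{spectral} that, because the force vanishes near $\K$, this evolution is described by an $L,A,B$-triple in the spectral parameter. In \S\ref{linear} we conjugate this triple to the free one. This represents the solution near $\K$ by a nonlocal $\db$-problem whose kernel evolves linearly, and finite rank approximations of the kernel are iterated Moutard transforms.

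\section{The Moutard transformation and its iterations}

\subsection{The compatibility condition}

Let $U,V$ be arbitrary smooth functions. We have $\db(Qf)=Q_{\bar z}f+Q\partial f$, $\partial(Qf)=Q_zf+Q\db f$ and $(\db-Q)i=i(\db+Q)$. So if $\db\psi=Q\psi$, then $\partial\db\psi=(Q_z-|U|^2)\psi$, and expanding $(\db-Q)A\psi$ gives
\begin{equation}
\label{force}
\begin{split}
&(\db-Q)(\psi_t-A\psi)=F\psi,\\
&F=Q_t+i\big(Q_{zz}+Q_{\bar z\bar z}+(V+\bar V)Q\big)+i\big(V_{\bar z}-2(|U|^2)_z\big).
\end{split}
\end{equation}
The equation $F=0$ is (\ref{ds2}). Since $|\Delta\psi|\leq C|\psi|$ locally, Carleman's unique continuation theorem \cite{Car} applies: a solution of $\db\psi=Q\psi$ in a domain which vanishes on an open subset vanishes identically. The same is true for $\varphi\rdb=-\varphi Q$.

\subsection{Iterations starting from zero}

By \emph{seeds} we mean a row $\psi=(\psi_1,\dots,\psi_N)$ and a column $\varphi$ with entries $\varphi_1,\dots,\varphi_N$, all $\H$-valued, such that
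$$
\db\psi=0,\quad \psi_t=-i\psi_{xx},\qquad \varphi\rdb=0,\quad \varphi_t=\varphi_{xx}i .
$$
Then the equations
\begin{equation}
\label{smatrix}
S_x=-\varphi i\psi,\qquad S_y=\varphi\psi,\qquad S_t=\varphi_x\psi-\varphi\psi_x
\end{equation}
are compatible and define an $N\times N$ matrix $S$ up to a constant. Let $\tau\geq0$ be the determinant of $S$ regarded as a complex $2N\times2N$ matrix. The next statement is a quaternionic form of the iterated binary Darboux transformation \cite{MS}.

\begin{proposition}
\label{p1}
Where $S$ is invertible, put $P=\psi S^{-1}\varphi$ and
\begin{equation}
\label{solution}
Q=(Pi)^\jp,\qquad a=-(Pi)^\cp,\qquad V=2a_z .
\end{equation}
Then $(U,V)$ solves (\ref{ds2}), $a=\partial\log\tau$ and $|U|^2=\partial\db\log\tau$. Where all leading principal submatrices of $S$ are invertible, this solution results from $N$ successive transformations (\ref{moutard}) of zero.
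\end{proposition}

{\sl Proof.} Note that $P=i(a+Q)$. Put $\eta=\psi S^{-1}$, $P_1=\psi_xS^{-1}\varphi$ and $P_2=\psi S^{-1}\varphi_x$. From (\ref{smatrix}) we obtain
$$
\db\eta=Q\eta,\qquad \psi_xS^{-1}=\partial\eta+a\eta,\qquad
\psi_{xx}S^{-1}=\partial(\partial\eta+a\eta)-iP_1^\cp\eta,
$$
$$
P_x=P_1+P_2+PiP,\qquad P_y=iP_1+P_2i-P^2 .
$$
The last line gives $i(a_z+Q_{\bar z})=P\rd=P_1^\cp+P_2-Pa$. Hence
$$
\eta_t=-i\psi_{xx}S^{-1}-P_2\eta+P\psi_xS^{-1}=-i(\partial^2-Q\partial+Q_{\bar z}+2a_z)\eta=A\eta .
$$
By (\ref{force}), $F=0$ where $\psi\neq0$. In the interior of the set $\{\psi=0\}$ we have $P=0$, so $F=0$ everywhere. Next, $(\log\tau)_x=-2\Re(iP)$ and $(\log\tau)_y=2\Re P$, that is, $\partial\log\tau=a$. The complex part of $\db P=P_2^\jp+QP$ is $ia_{\bar z}=i|U|^2$.

For the last claim split off the last row and column:
$$
S=\begin{pmatrix}S'&u\\ v&w\end{pmatrix},\qquad r=(-vS'^{-1},\,1),\qquad c=\begin{pmatrix}-S'^{-1}u\\1\end{pmatrix}.
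$$
Let $P'$ and $a'$ correspond to $S'$, and put $\hat\psi=\psi c$, $\hat\varphi=r\varphi$, $\sigma=rSc$. Block inversion gives
\begin{equation}
\label{schur}
P=P'+\hat\psi\sigma^{-1}\hat\varphi,\qquad d\sigma=r\,dS\,c .
\end{equation}
Apply the first part of the proof with $\varphi_N$ replaced by $0$ and $(v,w)$ by $(0,1)$. It shows that $\hat\psi$ satisfies (\ref{lax}) for the solution defined by $S'$, and that $\psi_xc=\partial\hat\psi+a'\hat\psi$. The substitution $(\psi,\varphi,S,t)\to(\varphi^\top,\psi^\top,S^\top,-t)$ preserves (\ref{smatrix}) and $a$, and replaces $U$ by $\bar U$. So $\hat\varphi$ is a dual spinor and $r\varphi_x=\hat\varphi\rd+\hat\varphi a'$. Therefore $\sigma$ satisfies (\ref{surface}) with $\hat\psi,\hat\varphi$, and (\ref{schur}) is (\ref{moutard}). Induction on $N$ completes the proof.

\medskip

For example, $N=1$, $\psi=-j$, $\varphi=\overline{f'}j+i$, $S=i\bar f-zj$, with $f$ holomorphic and $f_t=if''$, give the solution $U=i(zf'-f)/(|z|^2+|f|^2)$ of \cite[Theorem 2]{T21}.

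\section{Spectral data of a local solution}
\label{spectral}

After a translation we may assume that $\K\subset D\times J\subset\Omega\times I$, where $J=[0,t_1]$ and $D$ is a compact convex neighbourhood of $0$. Multiply $U$ and $V$ by a function from $C_c^\infty(\Omega)$ equal to $1$ near $D$, and keep the notation. Now $Q$, $V$ and $F$ have compact support in $z$, and $F=0$ near $D$. We may still alter $Q$ away from $D$.

\subsection{Removing the exceptional points}

Let $D_1$ be a closed disc containing $D$ and all supports in its interior. Let $\G_k^0$, $k\in\C$, be the operator on $C(D_1,\H)$ with kernel $e^{k(z-\zeta)}/(\pi(z-\zeta))$, and let $\CC=\G_0^0$. A pair $(k,t)$ is \emph{exceptional} if the Fredholm operator $1-\G_k^0Q$ is not invertible. We have
$$
e^{-kz}\G_k^0Qe^{kz}=\CC e_kQ,\qquad e_k=e^{\bar k\bar z-kz}.
$$
Apply the identity $\bar k\,\CC(e_kf)=e_kf-\CC(e_k\db f)$ to $f=Q\,\CC(e_kQ\mu)$, whose $W^{1,4}$-norm is at most $C\|\mu\|_\infty$. This gives
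\begin{equation}
\label{large}
\|(\CC e_kQ)^2\|\leq C/|k| .
\end{equation}
So the exceptional values of $k$ are bounded, uniformly for $Q$ bounded in $C^1$.

\begin{lemma}
One can add to $Q$ a function $vj$, $v\in C_c^\infty(\C\setminus D)$, so that no pair $(k,t)\in\C\times J$ is exceptional.
\end{lemma}

{\sl Proof.} Take concentric open discs $O'\Subset O$ away from $D$ and from the support of $Q$. Add $qj$ to $Q$, where $q\geq0$ is smooth and positive exactly on $O'$. We first show that

{\sl if $\db\psi=Q\psi$, $\varphi\rdb=-\varphi Q$, and $h=\psi\varphi$ is complex-valued in $O$, then $h=0$ in $O$.}

Indeed, $(\psi_x+i\psi_y)\varphi=2Qh$ and $\psi(\varphi_x+\varphi_yi)=-2hQ$. The complex parts of these equations add up to $\db h=0$. Since $h_x$ and $h_y$ are complex, the $j$-part of the second one reads $((\partial\psi)\varphi)^\jp=hQ$. So where $h\neq0$ we have $\partial\psi=(c+(h/\bar h)Q)\psi$ with a smooth complex function $c$. Apply $\db$ and compare $j$-parts with $\partial\db\psi=(Q_z-|U|^2)\psi$. We get
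$$
Xq=c_1q,\qquad X=i\bar h\partial-ih\db,
$$
with $c_1$ smooth on $\{h\neq0\}$. The local flow of the real vector field $X$ therefore preserves $O'$, and $X$ is tangent to the circle $\partial O'$. If $H$ is a holomorphic primitive of $h$, then $X(\Re H)=0$, so $\Re H$ is constant on $\partial O'$. By the maximum principle $h=0$.

Now consider the map
$$
\Theta(v,k,t,\psi)=\psi-\G_k^0(Q+vj)\psi,\qquad v\in C_c^\infty(O).
$$
At a zero with $v=0$, $\psi\neq0$, its differential in $(v,\psi)$ is onto. Otherwise its range, which is closed, is annihilated by a functional $\Re\int d\nu\,(\cdot)$ with a nonzero $\H$-valued measure $\nu$. Put $\varphi=\nu\G_k^0$. Varying $\psi$ gives $\nu=\varphi Q$, so $\varphi\neq0$ and $\varphi\rdb=-\varphi Q$. Varying $v$ gives $\Re\int\varphi\,vj\,\psi=0$, so $\psi\varphi$ is complex in $O$. Then $\psi\varphi=0$ in $O$, contrary to unique continuation.

By (\ref{large}), the zeros with $v=0$, $t\in J$, $\|\psi\|=1$ form a compact set. So we may restrict $v$ to a real space of finite dimension $d$ and keep surjectivity at all these zeros. By compactness again, surjectivity holds at all zeros with small $v$, $t\in J$ and $\psi\neq0$. These zeros lie on a manifold of solutions of dimension $d+3$. Its projection to $v$ is constant on the four-dimensional orbits $\psi\,\H^*$, so it has rank at most $d-1$. By Sard's theorem almost every small $v$ lies outside the image. This proves the lemma.

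\medskip

We fix such a $Q$ from now on.

\subsection{The Jost solutions}

Put $\G_k=(1-\G_k^0Q)^{-1}\G_k^0$, and define $\psi_k(z,t)$ and $\varphi_k(z,t)$ by
$$
\psi_k=e^{kz}+\G_k^0Q\psi_k,\qquad \varphi_k=e^{-kz}+\varphi_kQ\G_k^0 .
$$
The second equation is uniquely solvable by the Fredholm alternative. Its transpose is an equation of the first kind, with $\bar U$ and $-k$ in place of $U$ and $k$. We have $\db\psi_k=Q\psi_k$ and $\varphi_k\rdb=-\varphi_kQ$ in $\C$. Write $\psi_k=me^{kz}$ and $\varphi_k=e^{-kz}m^\vee$. By (\ref{large}) and Lemma 1, the operators $(1-\CC e_kQ)^{-1}$ are uniformly bounded. Hence $m$ and $m^\vee$ are bounded and equal $1+O(1/|z|)$, uniformly in $k$ and $t$.

For bounded $z$ there are asymptotic expansions
\begin{equation}
\label{expansion}
m\sim1+\sum_{r\geq1}m_rk^{-r},\qquad m^\vee\sim1+\sum_{r\geq1}k^{-r}m_r^\vee,\qquad k\to\infty,
\end{equation}
which may be differentiated in all variables. Indeed, the equation for $m$ is
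\begin{equation}
\label{meq}
\db m+m^\jp k=Qm .
\end{equation}
It is solved formally by $m_0=1$, $m_{r+1}^\jp=Qm_r^\cp-\db m_r^\jp$, $m_{r+1}^\cp=\CC(Qm_{r+1}^\jp)$. The $r$-th partial sum satisfies (\ref{meq}) up to a compactly supported error $O(|k|^{-r})$, so it differs from $m$ by $O(|k|^{-r})$. Differentiating the integral equation shows that each derivative of $m$ grows at most polynomially in $k$. Interpolation then extends the expansion to derivatives. The case of $m^\vee$ follows by transposition.

Let $k=k_1+ik_2$, $\epsilon_1=1$ and $\epsilon_2=i$. The kernel of $\partial\G_k^0/\partial k_\alpha$ is $\pi^{-1}e^{kz}\epsilon_\alpha e^{-k\zeta}$. By the resolvent identity,
\begin{equation}
\label{dgreen}
\frac{\partial\G_k}{\partial k_\alpha}f=\frac1\pi\,\psi_k\,\epsilon_\alpha\int\varphi_kf .
\end{equation}
Here and below integrals over the plane are taken with respect to area. Differentiating the equations for $\psi_k,\varphi_k$ in the same way and using uniqueness, we obtain
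\begin{equation}
\label{keq}
\psi_k\rdb_k=\psi_ks,\qquad \db_k\varphi_k=s\varphi_k,\qquad
s(k,t)=\frac1\pi\Big(\int e^{-k\zeta}Q\psi_k\Big)^{\jp}=\frac1\pi\Big(\int\varphi_kQe^{k\zeta}\Big)^{\jp}.
\end{equation}
Since $s=\pi^{-1}\int e_k(Qm)^\jp$, it is a Schwartz function of $k$, smooth in $t$.

We regard $k$ as a continuous matrix index: $\psi=(\psi_k)$ is a row and $\varphi=(\varphi_k)$ is a column. Let $\L=\db_k+s$. This operator acts on rows by $g\L=-g\rdb_k+gs$. As $s$ anticommutes with $i$, (\ref{keq}) becomes
$$
\psi\L=0,\qquad \L(i\varphi)=0 .
$$

\begin{lemma}
\label{liouville}
If $g\L=0$ and $g(k)=o(|e^{kz}|)$ as $k\to\infty$ for some $z$, then $g=0$.
\end{lemma}

{\sl Proof.} The function $g$ is smooth by elliptic regularity. Fix $k$, and for $l\neq k$ put
$$
c(l)=\int_\infty^z i\varphi_l(\zeta)\,i\,d\zeta\,\psi_k(\zeta),
$$
along a ray on which $\Re(k-l)\zeta\to-\infty$. The form is closed, so the choice of ray is immaterial, and $\L c=0$ for $l\neq k$. The bounds on $m,m^\vee$ give $|c(l)|\leq C|e^{(k-l)z}|/|l-k|$, and $c(l)=(l-k)^{-1}+O(|\log|l-k||)$ as $l\to k$. The form $g(l)\,i\,dl\,c(l)$ is closed for $l\neq k$. Its integrals over large circles tend to $0$, and those over small circles around $k$ tend to $-2\pi g(k)$. Hence $g(k)=0$.

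\subsection{A triple in the spectral parameter}

Consider $\H$-valued kernels $K(l,k)$ depending on $t\in J$, with $(gK)(k)=\int g(l)K(l,k)\,dl$. Write $K[\lambda,k]=K(k+\lambda,k)$ and put
$$
\omega_\varepsilon(\lambda)=e^{\varepsilon|\lambda|}\max_{z\in D}|e^{\lambda z}|,\qquad
\|K\|_\varepsilon=\sup_k\int|K[\lambda,k]|\,\omega_\varepsilon(\lambda)\,d\lambda .
$$
This norm is submultiplicative. Let $\A$ consist of the kernels for which, for some $\varepsilon>0$, the map $(t,k)\mapsto K[\cdot,k]\in L^1(\omega_\varepsilon)$ is smooth with bounded derivatives of all orders. Let $\J\subset\A$ consist of those for which these derivatives decay faster than any power of $k$. Polynomial factors in $\lambda$ are absorbed by decreasing $\varepsilon$. The following facts are immediate.

\begin{itemize}
\item $\A$ is an algebra and $\J$ is an ideal in it. The commutator $[\partial/\partial k_\alpha,K]$ is the $k_\alpha$-derivative of $K[\lambda,k]$.
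\item $s\A$ and $\A s$ lie in $\J$. Multiplication by polynomials in $l,k$ and their conjugates preserves $\J$.
\item For $K\in\J$, the supremum over $t$ and $k$ may be put under the integral sign, by Sobolev embedding.
\item If $K\in\A$ and $1+K$ is invertible with respect to $\|\cdot\|_\varepsilon$ for all $t$, then its inverse lies in $1+\A$. It lies in $1+\J$ if $K\in\J$.
\end{itemize}

Operator identities below hold on smooth columns whose derivatives all lie in $L^1(\omega_\varepsilon)$ for some $\varepsilon>0$. Such columns can be paired with rows that are $O(|e^{kz}|)$, $z\in D$.

Call $K\in\A$ \emph{classical} if $K[\lambda,k]\sim\sum_{r\geq0}K_r(t,\lambda)k^{-r}$ in some $L^1(\omega_\varepsilon)$, with all derivatives in $t,k$, where the $K_r$ are complex-valued. Products of classical kernels are classical, as one sees by expanding $(k+\lambda)^{-r}$. A classical kernel with zero expansion lies in $\J$.

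Let $\Lambda$ be multiplication by $ik^2$ and $\nabla=\partial_t+\Lambda$.

\begin{proposition}
\label{p2}
There are classical kernels $T,T'$ with $T-T'\in\J$ such that
\begin{equation}
\label{triple}
\psi_t=A\psi+\psi(\Lambda+T)\ \ \mbox{on }D\times J,\qquad (\nabla+T)\L=\L(\nabla+T').
\end{equation}
\end{proposition}

{\sl Proof.} The function $u_k=(\psi_k)_t-A\psi_k-\psi_k\,ik^2$ is $o(|e^{kz}|)$ as $z\to\infty$. By (\ref{force}), $u_k=\G_k(F\psi_k)$.

Since $D$ is convex, a partition of unity splits $F$ into finitely many pieces with the following property: for some $\delta>0$ and some arc $\gamma$ of the unit circle,
\begin{equation}
\label{cone}
\Re e(\zeta-z)\geq\delta\quad\mbox{for }e\in\gamma,\ z\in D,\ \zeta\mbox{ in the support of the piece}.
\end{equation}
Our formulas for $T,T'$ are linear in $F$, so we write them for one piece. We have $|\G_lf(z)|\leq C\|f\|_\infty\max_{\zeta\in{\rm supp}f}|e^{l(z-\zeta)}|$. Thus $\G_{k+\rho e}(F\psi_k)\to0$ on $D$ as $\rho\to+\infty$, for $e\in\gamma$. Integrate (\ref{dgreen}) along this ray and average over $e$ with a smooth probability density $\beta$ supported in $\gamma$. We obtain $u=\psi T$ on $D$, where
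$$
T(l,k)=\theta(l-k)X(l,k),\qquad \theta(\lambda)=-\frac{\beta(\lambda/|\lambda|)}{\pi\bar\lambda},\qquad X(l,k)=\int\varphi_lF\psi_k .
$$
Put $T'(l,k)=iX(l,k)i^{-1}\theta(l-k)$.

With $Z=m^\vee(\zeta,k+\lambda)F(\zeta)m(\zeta,k)$ we have
$$
X[\lambda,k]=\int e^{-\lambda\zeta}Z^\cp\,d\zeta+\int e^{-\lambda\zeta}e_k(\zeta)Z^\jp\,d\zeta .
$$
By (\ref{cone}), $|e^{-\lambda\zeta}|\omega_\varepsilon(\lambda)\leq e^{-\varepsilon|\lambda|}$ on the support of $\theta$ for small $\varepsilon$. The second integral contributes an element of $\J$, by repeated integration by parts in $\bar\zeta$. The first contributes a classical kernel, by (\ref{expansion}), and it contributes equally to $T$ and $T'$.

Now $X\L=0$ in the variable $k$ and $\L(iXi^{-1})=0$ in the variable $l$. So in $T\L$ and $\L T'$ only derivatives of $\theta$ survive:
$$
T\L=(\db\theta)X^\cp+(\partial\theta)X^\jp,\qquad \L T'=(\db\theta)X^\cp-(\db\bar\theta)X^\jp .
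$$
The distribution $\partial\theta+\db\bar\theta$ is the divergence of the radial vector field $\theta$. It equals $-\pi^{-1}$ times the Dirac mass at $0$. Therefore
$$
T\L-\L T'=-s_F,
$$
where $s_F$ is multiplication by $\pi^{-1}X^\jp(k,k)$.

Sum over the pieces of $F$. Differentiating $\psi\L=0$ in $t$ gives $\psi_k(s_t+[\Lambda,s]-s_F)=0$ on $D$. By unique continuation $\psi_k$ does not vanish identically on $D$, so $s_t+[\Lambda,s]=s_F$. Thus $\L_t+[\Lambda,\L]+T\L-\L T'=0$, which is the second equation in (\ref{triple}).

\section{Linearization and approximation: proof of Theorem 1}
\label{linear}

\subsection{Conjugation to the free evolution}

For a kernel $Y$, the replacement
\begin{equation}
\label{freedom}
T\to T+\L Y,\qquad T'\to T'+Y\L
\end{equation}
preserves both equations (\ref{triple}). We first use this freedom to remove the slowly decaying part of $T$ and $T'$.

\begin{lemma}
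\label{formal}
After a replacement (\ref{freedom}), there is an invertible $W_0=1+B_0$, with $B_0$ complex-valued, classical and $O(1/|k|)$, such that
$$
(\nabla+T)W_0=W_0(\nabla+T_0),\qquad (\nabla+T')W_0=W_0(\nabla+T_0'),\qquad T_0,T_0'\in\J .
$$
\end{lemma}

{\sl Proof.} We look for complex-valued $B_0\sim\sum_{r\geq1}b_rk^{-r}$ and $Y\sim\sum_{r\geq0}y_rk^{-r}$, with $\db_\lambda Y$ also classical. Then $\L Y\equiv Y\L\equiv\db_\lambda Y$ modulo $\J$. So it suffices that the expansion of
$$
\partial_tB_0+i(2k\lambda+\lambda^2)B_0+(T+\db_\lambda Y)(1+B_0)
$$
vanish. Its coefficient of $k^{-r}$ is $2i\lambda b_{r+1}+\db_\lambda y_r+f_r$, where $f_r$ is determined by $T$, $b_1,\dots,b_r$ and $y_0,\dots,y_{r-1}$. Let $\chi\in C_c^\infty(\C)$ be real and equal to $1$ near $0$, and put
$$
y_r=-\chi\,\CC(\chi f_r),\qquad b_{r+1}=-\frac{f_r+\db_\lambda y_r}{2i\lambda},
$$
where $\CC$ is the Cauchy transform in $\lambda$. The numerator vanishes near $\lambda=0$. By induction, $f_r$, $y_r$, $\db_\lambda y_r$ and $b_{r+1}$ are smooth in $t$ with values in $L^1(\omega_{\varepsilon'})$ for all $\varepsilon'$ below a fixed $\varepsilon$. Sum the two series in the usual way, multiplying the $r$-th terms by $1-\chi(k/\rho_r)$ with $\rho_r$ increasing fast enough. We may arrange that $\|B_0\|_{\varepsilon/2}<1/2$, so $W_0$ is invertible.

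\begin{lemma}
\label{reduce}
For every $T\in\J$ there is $B\in\J$ such that $1+B$ is invertible in $1+\J$ and $(\nabla+T)(1+B)=(1+B)\nabla$.
\end{lemma}

{\sl Proof.} We have to solve
\begin{equation}
\label{beq}
B_t+[\Lambda,B]+T+TB=0 .
\end{equation}
For each $k$ this is a separate equation for the column $B(\cdot,k)$. The operator $\Lambda$ generates growth in both directions of time, so we choose the direction of integration according to $l$ and $k$.

Let $\gamma\geq0$ and $\nu=\Im k^2+\gamma$. Let $\vartheta$ be the value at $\Im l^2-\nu$ of a fixed smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. The operator
$$
({\cal I}f)(t)=\Big(\vartheta\int_0^t-\,(1-\vartheta)\int_t^{t_1}\Big)e^{-il^2(t-t')}f(t')\,e^{ik^2(t-t')}\,dt'
$$
is a right inverse of $\partial_t+[\Lambda,\cdot\,]$. With $\langle l\rangle=(1+|l|^2)^{1/2}$, it satisfies
$$
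\sup_te^{-\gamma t}|{\cal I}f|\leq\frac{C}{\langle\Im l^2-\nu\rangle}\sup_te^{-\gamma t}|f|\leq\frac{C'\langle l\rangle^2}{\langle\nu\rangle}\sup_te^{-\gamma t}|f|,
$$
where $C,C'$ depend only on $t_1$. Give columns the norm $\int\sup_te^{-\gamma t}|b(k+\lambda,t)|\,\omega_\varepsilon(\lambda)\,d\lambda$ with small $\varepsilon$. Since $T\in\J$, both the operator $b\mapsto{\cal I}(Tb)$ and the column ${\cal I}T(\cdot,k)$ have norm at most $C_T/\langle\nu\rangle$.

Take a large $M$. Use $\gamma=0$ where $|\Im k^2|>M$ and $\gamma=3M$ where $|\Im k^2|<2M$. In both regions $|\nu|>M$, so the equation
\begin{equation}
\label{fixed}
b=-{\cal I}\big(T(\cdot,k)+Tb\big)
\end{equation}
has a solution of norm $O(1/M)$. Differentiating ${\cal I}$ in $k$ at fixed $\lambda$ produces only polynomial factors in $l,k$, and these are absorbed by $T$. Hence $b$ is smooth in $k$ with polynomially bounded derivatives. Substituting this into (\ref{fixed}) shows that the derivatives decay rapidly, after decreasing $\varepsilon$. Time derivatives are estimated from (\ref{beq}). Glue the two solutions by a partition of unity in $\Im k^2$. We get $B\in\J$ which satisfies (\ref{beq}) and $\|B(0)\|_\varepsilon<1/2$.

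So $X=(1+B)^{-1}$ exists for small $t$. As long as it exists, $X_t=[X,\Lambda]+XT$. Since $X=1-B+BXB$,
$$
[X,\Lambda]=[\Lambda,B]+BX(B\Lambda)-(\Lambda B)XB .
$$
As $\Lambda B,B\Lambda\in\J$, we obtain $\|X_t\|_\varepsilon\leq C(1+\|X\|_\varepsilon)$. By Gronwall's inequality $X$ stays bounded, and therefore exists on all of $J$. This proves the lemma.

\medskip

Apply Lemma \ref{reduce} to $T_0$ and $T_0'$, obtaining $B$ and $B'$, and put
$$
W=W_0(1+B),\qquad W'=W_0(1+B'),\qquad \tilde\psi=\psi W,\qquad W^{-1}\L W'=\db_k+R .
$$
By (\ref{triple}), on $D\times J$ we have
\begin{equation}
\label{free}
\db\tilde\psi=Q\tilde\psi,\qquad \tilde\psi_t=A\tilde\psi+\tilde\psi\Lambda,\qquad
\tilde\psi\rdb_k=\tilde\psi R,\qquad R_t+[\Lambda,R]=0 .
\end{equation}
The kernel $B_0$ is complex-valued and classical, so $[\db_k,B_0]\in\J$ and $W_0^{-1}\L W_0\in\L+\J$. Commuting derivatives to the left, we find
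\begin{equation}
\label{rform}
R=s+R^0+\frac{\partial}{\partial k_1}\circ R^1+\frac{\partial}{\partial k_2}\circ R^2,\qquad R^0,R^1,R^2\in\J .
\end{equation}

Write $\tilde\psi_k=\tilde me^{kz}$. Like $m$, the function $\tilde m$ has a differentiable expansion $1+\tilde m_1k^{-1}+\cdots$. It satisfies (\ref{meq}), and the complex part of the second equation in (\ref{free}) is
$$
i\tilde m^\cp_t=\partial^2\tilde m^\cp+2k\,\partial\tilde m^\cp+V\tilde m^\cp-Q\,\partial\tilde m^\jp+Q_{\bar z}\tilde m^\jp .
$$
The terms of order $k^0$ in these two equations give
\begin{equation}
\label{recover}
Q=\tilde m_1^\jp,\qquad V=-2\partial\tilde m_1^\cp\qquad\mbox{on }D\times J .
\end{equation}

\subsection{Approximation by kernels of finite rank}

Let ${\cal X}=W^{1,4}(\C,\H)$ and ${\cal Y}=\{f:\langle k\rangle^3f\in L^4\}\subset L^1$ be spaces of rows. The Cauchy transform $(f\CC)(l)=\pi^{-1}\int f(k)(l-k)^{-1}dk$ is bounded from ${\cal Y}$ to ${\cal X}$, by the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities.

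Define $R_z$ by $gR_z=((ge^{kz})R)e^{-kz}$. By (\ref{rform}) it is a smooth family, over $D\times J$, of compact operators $\H\oplus{\cal X}\to{\cal Y}$, where $\H$ stands for the constants. Indeed, the term with $s$ is compact by Rellich's theorem. The conjugated kernels from $\J$ are limits of $C_c^\infty$ kernels in the norm $\int\sup_k\langle k\rangle^3|K[\lambda,k]|\,d\lambda$, which dominates the operator norm $L^4\to{\cal Y}$.

We have $\tilde m-1\in{\cal X}$ and $\tilde m\rdb_k=\tilde mR_z$. Hence
\begin{equation}
\label{dbar}
\tilde m=1+\tilde mR_z\CC,\qquad \tilde m_1=\frac1\pi\int\tilde mR_z\,dk .
\end{equation}
The operator $1-R_z\CC$ is invertible on ${\cal X}$ for all $(z,t)\in D\times J$. For if $g$ lies in its kernel, then $g\to0$ at infinity. The row $(ge^{kz})W^{-1}$ is then $o(|e^{kz}|)$ and is annihilated by $\L$, so it vanishes by Lemma \ref{liouville}.

Let $R^\rho=\chi(l/\rho)R\chi(k/\rho)$, with $\chi$ as in Lemma \ref{formal}. By (\ref{rform}), $R^\rho_z\to R_z$ in operator norm as $\rho\to\infty$, with all derivatives in $z$ and $t$. By the last equation in (\ref{free}),
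$$
R_z^\rho(t)=E(l)R^\rho(0)E(k)^{-1},\qquad E(k)=e^{kz-ik^2t}.
$$
The operator $R^\rho(0)$ is compact and has compactly supported kernel. Mollifying it on both sides approximates it in norm by $C_c^\infty$ kernels. These in turn are approximated by finite sums $f(l)g(k)=\sum_{\alpha=1}^Nf_\alpha(l)g_\alpha(k)$ with $f_\alpha,g_\alpha\in C_c^\infty$. All supports stay in a fixed disc, on which $E^{\pm1}$ and their derivatives are bounded.

Thus $R_z$ is a limit of operators with kernels $E(l)f(l)g(k)E(k)^{-1}$, with all derivatives on $D\times J$. For these operators (\ref{dbar}) is eventually uniquely solvable, and the corresponding coefficients converge to $\tilde m_1$ in $C^\infty(D\times J)$.

For such a kernel, (\ref{dbar}) is a linear algebraic system. From now on $\psi$ and $\varphi$ denote the seeds
\begin{equation}
\label{seeds}
\psi=\int E(l)f(l)\,dl,\qquad \varphi=-\frac1\pi\int g(k)E(k)^{-1}i\,dk .
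\end{equation}
The matrix
$$
S=1-\frac1\pi\iint g(k)E(k)^{-1}\frac{1}{l-k}E(l)f(l)\,dk\,dl
$$
satisfies (\ref{smatrix}), as one sees by differentiating under the integral sign. It is invertible exactly when the corresponding operator $1-R_z\CC$ is. Equation (\ref{dbar}) says that the row $\xi=\int\tilde mEf\,dl$ satisfies $\xi S=\psi$, and that the coefficient of $k^{-1}$ is $\xi\varphi i=\psi S^{-1}\varphi i$. Comparing (\ref{recover}) with (\ref{solution}), we conclude:

{\sl on $D\times J$, the solution $(U,V)$ is a $C^\infty$-limit of solutions (\ref{solution}) with seeds (\ref{seeds}) and with $S$ invertible on $D\times J$.}

\subsection{Polynomial seeds}
\label{poly}

The solution (\ref{solution}) depends continuously in $C^\infty(D\times J)$ on the seeds and on $S(0,0)$. Write $E(k)=\sum E_r(z,t)k^r/r!$, where $E_r=z^r+\cdots$ are polynomials. Truncating this series in (\ref{seeds}), we may assume that
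$$
\psi_\alpha=\sum_{r\leq r_0}E_r(z,t)c_{\alpha r},\qquad \varphi_\alpha=\sum_{r\leq r_0}c'_{\alpha r}E_r(z,-t),\qquad c_{\alpha r},c'_{\alpha r}\in\H .
$$
Choose distinct integers $n_\alpha\geq r_0+p$ and a small $\delta>0$. Add $\delta E_{n_\alpha}(z,t)$ to $\psi_\alpha$ and $\delta E_{n_\alpha}(z,-t)$ to $\varphi_\alpha$. The seeds now satisfy the following condition.

\medskip
$(*)$ {\sl The degrees $n_\alpha$ of $\psi_\alpha$ in $z$ are distinct. The degrees $n'_\alpha$ of $\varphi_\alpha$ are distinct and at least $p$. The leading coefficients $c_\alpha,c'_\alpha$ are nonzero complex constants. The $j$-part of each seed vanishes or has degree lower by at least $p$.}
\medskip

We show that $(*)$ implies (c), whatever $S(0,0)$ is. Put $Z={\rm diag}(z^{n_\alpha})$, $Z'={\rm diag}(z^{n'_\alpha})$ and $\hat S=Z'^{-1}SZ^{-1}z^{-1}$. By (\ref{smatrix}), locally uniformly in $t$,
$$
\hat S_{\alpha\beta}=\frac{-ic'_\alpha c_\beta}{n'_\alpha+n_\beta+1}+O(|z|^{-1}),\qquad \hat S^\jp=O(|z|^{-p}).
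$$
The limit matrix is invertible by Cauchy's determinant formula. Since
$$
P=(\psi Z^{-1})\,z^{-1}\hat S^{-1}(Z'^{-1}\varphi),
$$
we get $U=O(|z|^{-p-1})$. Also, $\tau$ is a polynomial whose top homogeneous part in $x,y$ is $c|z|^{2d}$, where $c>0$ is constant and $d=\sum(n_\alpha+n'_\alpha+1)$. So $V=2\partial^2\log\tau=O(|z|^{-2})$. Both $U$ and $V$ are polynomials divided by powers of $\tau$, so differentiation does not worsen their decay. At times when $\tau$ has no zeros,
$$
\int|U|^2dx\,dy=\int\partial\db\log\tau\,dx\,dy=\pi d .
$$

It remains to choose $S(0,0)$. Singular quaternionic matrices form an algebraic set of real codimension $4$, while $(z,t)$ has only three real dimensions. So for almost every value of $S(0,0)$, all leading principal submatrices of $S$ are invertible on the whole of $\C\times\R$. After an arbitrarily small change of $S(0,0)$, Proposition \ref{p1} gives (a) and (b). This proves Theorem 1.

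\section{Singular solutions: proof of Theorem 2}

We may assume that $t_0>t_1$. Take the seeds and the matrix constructed in \S\ref{poly}, and denote this $N\times N$ matrix by $S'$. We add one more pair of seeds, modelled on the graphs of \cite{T21}.

Let $i\kappa^2=L>0$ and $M\equiv2\pmod4$, and put
$$
f=1-\sum_{r=0}^M\frac{\kappa^r}{r!}E_r(z-z_0,t_0-t).
$$
Then $f_t=if_{zz}$, and $f\to1-e^{\kappa(z-z_0)+L(t-t_0)}$ as $M\to\infty$. Taking first $L$ and then $M$ large, we make $f$ as close to $1$ in $C^\infty(D\times J)$ as we wish. Moreover,
$$
f(z_0,t)=1-\sum_{r=0}^{M/2}\frac{(L(t-t_0))^r}{r!}
$$
vanishes only at $t=t_0$. Indeed, its derivative is $-L$ times a Taylor polynomial of the exponential of even degree, and such a polynomial is positive on $\R$.

For small $\delta>0$ put
$$
\psi_{N+1}=1,\qquad \varphi_{N+1}=f_z+\delta j .
$$
Condition $(*)$ still holds for large $M$. Extend $S'$ to a matrix $S$ satisfying (\ref{smatrix}). Normalize its last column to vanish at $(z_0,t_0)$, and the other entries of its last row to vanish at $(0,0)$. Then
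$$
S_{N+1,N+1}=-\big(f+\delta j(z-z_0)\big)i,
$$
so the last column vanishes only at $(z_0,t_0)$. On $D\times J$, the seed $\varphi_{N+1}$ is small and the last row is close to $(0,\dots,0,-i)$. The other rows do not depend on $L,M,\delta$. By (\ref{schur}), the new solution is as close to the old one in $C^\infty(D\times J)$ as we wish.

Now vary the integration constants in the first $N$ columns. Suppose that $S(z,t)v=0$ with $v\neq0$ and $(z,t)\neq(z_0,t_0)$. Then $(v_1,\dots,v_N)\neq0$, so this equation imposes $4N+4$ independent real conditions on the constants. The pair formed by $(z,t)$ and $[v]\in\H P^N$ has only $4N+3$ real parameters. Hence for almost all constants $S$ is invertible outside $(z_0,t_0)$, and the leading principal submatrices of $S'$ are invertible everywhere.

Finally, use the notation of (\ref{schur}). At $(z_0,t_0)$ we have $c=(0,\dots,0,1)^\top$, $\hat\psi=1$, $\sigma=0$ and $\sigma_t=r\varphi_x$. If $r\varphi_x\neq0$ there, then
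$$
\lim_{t\to t_0}(t-t_0)P(z_0,t)=(r\varphi_x)^{-1}(r\varphi)\big|_{(z_0,t_0)} .
$$
As the constants in the last row vary, the first $N$ entries of $r(z_0,t_0)$ take all values. For $r=(0,\dots,0,1)$ the right-hand side is $f_{zz}^{-1}(f_z+\delta j)$, where $f_{zz}(z_0,t_0)=-\kappa^2\neq0$. Its $j$-part is nonzero. This is an algebraic non-vanishing condition on $r$, so it holds for almost all constants. Then $|t-t_0|\,|U(z_0,t)|$ has a positive limit, and Theorem 2 follows.

\section{Remarks}

1) Take $\Omega=\C$ and exhaust $\C\times I$ by compact sets. We see that every smooth solution on the plane, with no restriction on its growth, is a locally uniform limit of global rational solutions. This applies to periodic solutions, to line solitons, and to the Ozawa solution \cite{Oz,HT} before its blow-up. By Theorems 1 and 2, no observation of finite accuracy in a bounded region can decide whether a solution will later blow up.

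2) Some assumption on $\Omega$ is necessary. By (\ref{ds2}), the form $V\,dz+2|U|^2d\bar z$ is closed, so its periods vanish for solutions smooth on the plane. Hence the solution $U=0$, $V=1/z$ on an annulus around the origin cannot be approximated by them. Convexity was used in (\ref{cone}), and we do not know whether simple connectivity suffices. The proof gives no bound for the number of transformations needed.

3) Several ingredients are classical. The Jost solutions and equation (\ref{keq}) come from the inverse scattering theory of DSII \cite{FA,Sung}. The function $c(l)$ of Lemma \ref{liouville} is the Cauchy--Baker--Akhiezer kernel \cite{GO}. The construction of solutions from a nonlocal $\db$-problem, and of explicit ones from degenerate kernels, is the dressing method of Zakharov and Manakov \cite{ZM}. What we prove in \S\S\ref{spectral} and \ref{linear} is a converse: every smooth solution over a convex domain arises, on compact subsets, by such a dressing. The instability of the exceptional point of the lump was found in \cite{GK}. In \cite{LV} exceptional points are kept and built into the inverse problem, whereas Lemma 1 removes them.

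\end{document}
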